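\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}^1}
\newcommand{\Aff}{\mathrm{Aff}^+_\omega}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title[Affine orbits on lattice surfaces]{Affine orbits on lattice surfaces:\\
an elementary spectral gap and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Judge and Southerland proved that if the Veech group of a translation surface is a lattice, then the affine group has a positive Diophantine approximation exponent, bounded below by the spectral gap of an induced $SL_2(\Rbb)$-action. We give a short proof that does not use moduli space. The spectral gap is deduced from Plancherel's theorem and the absence of an invariant measure on the projective line. An estimate for the overlap of thin ellipses then shows that the exponent equals $1$ for every lattice surface.
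\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\omega$ be a nonzero holomorphic 1-form on a closed, connected Riemann surface $X$ of genus at least two. We write $d_\omega$ for the flat distance, $\mu$ for the flat area scaled to have total mass one, and $\dot X$ for the complement of the zeros of $\omega$. Identify $\Cbb$ with $\Rbb^2$ and set $G:=SL_2(\Rbb)$. The {\it affine group} $\Aff$ consists of the orientation-preserving homeomorphisms $\phi$ of $X$ that preserve $\dot X$ and satisfy $\phi^*\omega = D\phi\cdot\omega$ there for a constant matrix $D\phi\in G$. Its image $\Gamma_\omega:=D\Aff$ is the {\it Veech group}.

Put $\|g\|:=\sqrt{\mathrm{tr}(g^tg)}$. The speed with which the orbit of $x$ approaches $y$ is recorded by the sets
$$
H_{x,y,\alpha}~:=~\left\{\phi\in\Aff~:~d_\omega(\phi(x),y)\leq\|D\phi\|^{-\alpha}\right\}.
$$
The {\it Diophantine approximation exponent} $\alpha_\omega$ is the value of $\alpha$ at which, for almost every $(x,y)$, these sets change from infinite to finite. Judge and Southerland \cite{JS} proved that $0<\alpha_\omega\leq 1$ when $\Gamma_\omega$ is a lattice. We prove their theorem in the following sharp form.

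\begin{thm}
\label{thm:exponent}
Let $\Gamma_\omega$ be a lattice and let $y\in X$. For almost every $x\in X$, the set $H_{x,y,\alpha}$ is infinite for all $\alpha<1$ and finite for all $\alpha>1$. In particular, $\alpha_\omega=1$.
\end{thm}

The value $1$ was previously obtained for the torus by Ghosh, Gorodnik, and Nevo \cite{GGN} and by Finkelshtein \cite{Fink}, and for regular square-tiled surfaces by Southerland \cite{Sou}.

The lower bound in \cite{JS} is expressed in terms of the space
$$
Y_\omega~:=~(G\times\dot X)/\Aff,
\qquad\text{where}\qquad
(g,x)\cdot\phi~:=~(g\,D\phi,\ \phi^{-1}(x)).
$$
Haar measure and $\mu$ induce a probability measure on $Y_\omega$, and left multiplication in the first factor gives a unitary representation $\pi_\omega$ of $G$ on $L^2(Y_\omega)$. Label the irreducible spherical representations $\pi_s$ of $G$ so that $\pi_1$ is trivial and $0<s<1$ is the complementary series. Let $\beta_\omega$ be the infimum of $1-s$ over those $s\in[0,1)$ for which $\pi_s$ occurs (that is, is weakly contained) in $\pi_\omega$. A lattice Veech group has cusps \cite{Veech}, so $\pi_0$ occurs and $\beta_\omega\leq1$.

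\begin{thm}[Judge--Southerland]
\label{thm:alpha-beta}
If $\Gamma_\omega$ is a lattice, then $\alpha_\omega\geq\beta_\omega>0$.
\end{thm}

Since $\beta_\omega\leq 1$, Theorems \ref{thm:exponent} and \ref{thm:alpha-beta} together contain Theorems 1.1, 1.2, and 6.4 of \cite{JS}. They also answer Question 1.5 of that paper. Indeed, there are square-tiled surfaces for which $L^2(G/\Gamma_\omega)\subset L^2(Y_\omega)$ contains a complementary series representation \cite{MWS}, and so we have

\begin{coro}
There exist lattice surfaces with $\alpha_\omega>\beta_\omega$.
\end{coro}

Our estimates lose a power of a logarithm, and so they do not decide the endpoint.

\begin{quest}
If $\Gamma_\omega$ is a lattice, is $H_{x,y,1}$ infinite for almost every $(x,y)$?
\end{quest}

The proof in \cite{JS} embeds $Y_\omega$ in a stratum of marked translation surfaces, applies the measure classification of Eskin and Mirzakhani \cite{EM}, extends the spectral theorem of Avila and Gou\"ezel \cite{AG} to marked points, and concludes with a quantitative mean ergodic theorem. None of these steps is needed here.

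Instead we show directly that $\Aff$ acts on $X$ with a spectral gap (Theorem \ref{thm:gap}). A sequence of almost invariant functions must either concentrate or oscillate. The direction in which it does so defines a $\Gamma_\omega$-invariant probability measure on the projective line, and there is no such measure. The inequality $\beta_\omega>0$ follows by inducing to $G$. For Theorem \ref{thm:exponent}, we pull back a ball of radius about $1/T$ by the affine maps of norm at most $T$. The resulting thin ellipses cover a set of measure at least a constant times $1/\log T$. The spectral gap moves almost every point into this set by means of an affine map whose norm is at most a power of $\log T$.

Apart from textbook material, we use three classical facts: Veech's description of the kernel and image of $D$, the order of growth of a lattice in $G$, and the positivity of the first eigenvalue of a hyperbolic surface of finite area. They are stated below as (V), (L1), and (L2).

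\subsection{Spectral gaps for affine groups}

Arzhantseva, Kielak, de Laat, and Sawicki \cite{AKLS} proved that the affine group of a square-tiled surface acts with a spectral gap, by lifting the gap from the torus. They conjectured the same for every translation surface whose affine group is finitely generated and not virtually cyclic. Theorem \ref{thm:gap} confirms this in genus at least two.

The idea of turning almost invariant vectors into an invariant measure on the projective line comes from the standard proof of relative property (T) for $(G\ltimes\Rbb^2,\Rbb^2)$; see \cite[\S 1.4]{BHV}. Since $\Rbb^2$ does not act on $X$, we localize the Fourier transform, following the construction of H-measures and microlocal defect measures by Tartar \cite{Tartar} and G\'erard \cite{Gerard}. For smooth random diffeomorphisms of a closed manifold, DeWitt and Dolgopyat \cite{DD} use the action on cotangent directions to obtain an essential spectral gap. Affine maps are in general not smooth at the zeros of $\omega$, and Lemma \ref{lem:no-concentration} allows us to disregard these points.

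\subsection{Second moments and optimal exponents}

Our estimate for the union of the ellipses is an adaptation of C\'ordoba's $L^2$ argument for the planar Kakeya problem \cite{Cordoba}. The principle that a counting estimate combined with an arbitrary spectral gap can yield an optimal exponent appears in the work of Golubev and Kamber on optimal lifting \cite{GK}. See also Jana and Kamber \cite{JK} for optimal Diophantine exponents in the absence of temperedness.

\subsection{Organization}

Section \ref{sec:lattice} contains a Borel--Cantelli lemma and an estimate for a sum over a lattice. Section \ref{sec:affine} collects what we need about affine maps. We prove the spectral gap on $X$ in Section \ref{sec:gap} and transfer it to $Y_\omega$ in Section \ref{sec:bundle}. Theorems \ref{thm:exponent} and \ref{thm:alpha-beta} are proved in Section \ref{sec:shrinking}.

\section{Two estimates for lattices and their actions}
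\label{sec:lattice}

We write $a\ll b$ if $a\leq Cb$, and $a\asymp b$ if $a\ll b\ll a$. The constant $C$ may depend on the lattice, the surface, and the target point $y$.

A sequence of unit vectors $v_n$ in a unitary representation $\pi$ is {\it almost invariant} if $\|\pi(g)v_n-v_n\|\to0$ uniformly for $g$ in compact sets. A measure-preserving action on a probability space has a {\it spectral gap} if the space $L^2_0$ of mean-zero functions contains no almost invariant sequence. The first lemma is a version of the usual passage from a mean ergodic estimate to a shrinking target statement (compare \cite{GGN}, \cite{JS}).

\begin{lem}
\label{lem:BC}
Let a countable group $\Lambda$ act on a probability space $(X,\mu)$ with a spectral gap. There is a finite set $S\subset\Lambda$ with the following property. If $\inf_n n\,\mu(E_n)>0$, then for almost every $x$ and all sufficiently large $n$, some product of $\lceil\log n\rceil$ elements of $S$ maps $x$ into $E_n$.
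\end{lem}

\begin{proof}
The spectral gap provides a finite set $S_0\subset\Lambda$ containing the identity and an $\epsilon>0$ so that $\max_{\phi\in S_0}\|f\circ\phi-f\|_2\geq\epsilon\|f\|_2$ for all $f\in L^2_0$. The average $Mf:=|S_0|^{-1}\sum_{\phi\in S_0}f\circ\phi$ satisfies
$$
\|Mf\|_2^2~=~\|f\|_2^2-\frac{1}{2|S_0|^2}\sum_{\phi,\psi\in S_0}\|f\circ\phi-f\circ\psi\|_2^2,
$$
and so it has norm less than one on $L^2_0$. Choose $b$ so that $M^b$ has norm at most $e^{-2}$ on $L^2_0$, and let $S$ be the set of products of $b$ elements of $S_0$.

Put $k=\lceil\log n\rceil$, and let $W_n$ be the set of points that no product of $k$ elements of $S$ maps into $E_n$. The function $M^{bk}\one_{E_n}$ vanishes on $W_n$, and hence
$$
\mu(W_n)\,\mu(E_n)^2~\leq~\left\|M^{bk}\left(\one_{E_n}-\mu(E_n)\right)\right\|_2^2~\leq~n^{-4}\mu(E_n).
$$
Thus $\sum_n\mu(W_n)<\infty$, and the Borel--Cantelli lemma applies.
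\end{proof}

Every lattice $\Gamma\subset G$ has the following two properties.
\begin{itemize}
\item[(L1)] The set $\Gamma(T):=\{\gamma\in\Gamma:\|\gamma\|\leq T\}$ has cardinality $\asymp T^2$ for $T\geq2$.
\item[(L2)] The action of $G$ on $G/\Gamma$ has a spectral gap.
\end{itemize}
The first is a weak form of the hyperbolic lattice point count \cite[Ch.~12]{Iwaniec}. The second is equivalent to the fact that $0$ is isolated in the spectrum of the Laplacian on $\Gamma\backslash\mathbb{H}$; see \cite{Iwaniec}, or \cite{BC} for the form given here.

\begin{lem}
\label{lem:sum}
For $T\geq2$ we have
$\displaystyle\sum_{\gamma,\delta\in\Gamma(T)}\|\gamma\delta^{-1}\|^{-1}\ll T^2\log T$.
\end{lem}

\begin{proof}
Recall that $\|gh\|\leq\|g\|\|h\|$ and $\|g^{-1}\|=\|g\|\geq1$ on $G$. Choose a compact neighborhood $U$ of the identity whose translates $U\gamma$, $\gamma\in\Gamma$, are disjoint. If $g\in U\gamma$ and $h\in U\delta$, then $\|gh^{-1}\|\ll\|\gamma\delta^{-1}\|$. So the sum is at most a constant times the integral of $\|gh^{-1}\|^{-1}$ over $\|g\|,\|h\|\leq R$, where $R:=T\max_{u\in U}\|u\|$.

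Write $g=k_1\,\mathrm{diag}(a,a^{-1})\,k_2$ and $h=k_3\,\mathrm{diag}(b,b^{-1})\,k_4$ with $k_i\in SO(2)$ and $1\leq a,b\leq R$. In these coordinates Haar measure is a multiple of $(a-a^{-3})\,da\,dk_1\,dk_2$. If $k_2k_4^{-1}$ is the rotation by $\theta$, then the upper right entry of $k_1^{-1}gh^{-1}k_3$ is $\pm ab\sin\theta$, and so $\|gh^{-1}\|\geq\max(1,ab|\sin\theta|)$. The integral is therefore at most a constant times
\[
\int_1^R\!\!\int_1^R\!\!\int_0^{2\pi}\frac{ab\;d\theta\,da\,db}{\max(1,ab|\sin\theta|)}
~\leq~R^2\int_0^{2\pi}\min\left(R^2,\frac1{|\sin\theta|}\right)d\theta
~\ll~R^2\log R. \qedhere
\]
\end{proof}

\section{Flat geometry and affine homeomorphisms}
\label{sec:affine}

We use the following fact from \cite[\S 2]{Veech}.
\begin{itemize}
\item[(V)] The homomorphism $D:\Aff\to G$ has finite kernel and discrete image.
\end{itemize}
In particular, $\Aff$ is countable. Each $\phi\in\Aff$ preserves $\mu$, is $\|D\phi\|$-Lipschitz, and satisfies $\int_{\phi\circ\sigma}\omega=D\phi\cdot\int_\sigma\omega$ for every path $\sigma$.

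By a {\it segment} we mean a compact straight segment in $X$ whose interior lies in $\dot X$. Its direction is a point of the space $\Pbb$ of lines through the origin of $\Rbb^2$. Two segments with different directions meet in a finite set.

A subgroup of $\Gamma_\omega$ is {\it non-elementary} if it contains two hyperbolic matrices with no common eigenline. As for any discrete subgroup of $G$, this holds unless the subgroup is virtually cyclic. In particular, it holds for a lattice.

\begin{lem}
\label{lem:projective}
A non-elementary group preserves no nonzero finite measure on $\Pbb$. In particular, each of its orbits in $\Pbb$ is infinite.
\end{lem}

\begin{proof}
The only recurrent points of a hyperbolic matrix acting on $\Pbb$ are its two eigenlines. By Poincar\'e recurrence, they carry every finite invariant measure. Apply this to two hyperbolic matrices with no common eigenline.
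\end{proof}

The next lemma is well known. The proof is Mautner's argument.

\begin{lem}
\label{lem:ergodic}
If $D\phi$ is hyperbolic and $f\in L^2(X)$ satisfies $f\circ\phi=f$, then $f$ is constant.
\end{lem}

\begin{proof}
For $v\in\Rbb^2$, let $\tau_v$ be the map that moves each point along a straight line by the vector $v$. It is defined off finitely many segments and it preserves $\mu$. The quantity $N(v):=\|f\circ\tau_v-f\|_2$ tends to $0$ with $v$, as one sees by approximating $f$ by continuous functions. From $\phi\circ\tau_v=\tau_{D\phi\,v}\circ\phi$ we get $N(v)=N(D\phi^nv)$ for all $n\in\mathbb{Z}$. Hence $N$ vanishes on both eigenlines of $D\phi$. So the distributional derivatives of $f$ in two independent directions vanish on the connected surface $\dot X$.
\end{proof}

\begin{lem}
\label{lem:ellipses}
There is a constant $c>0$ so that if $B\subset X$ is an open ball of radius $r$ and $\|D\phi\|,\|D\psi\|\leq c/r$, then
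$$
\mu\left(\phi^{-1}B\cap\psi^{-1}B\right)~\ll~\frac{r^2}{\|D\phi\,D\psi^{-1}\|}.
$$
\end{lem}

\begin{proof}
Near each point of $X$ there is a holomorphic coordinate $w$ in which $\omega=d(w^k)$ for some $k\geq1$. So $X$ is covered by finitely many open sets $U$, each carrying a primitive $z:U\to\Cbb$ of $\omega$ of bounded multiplicity. For open $E\subset U$ we have $\mu(E)\ll\mathrm{area}(z(E))$. Choose $c$ so that every set of diameter at most $4c$ lies in some $U$.

The sets $\phi^{-1}B$ and $\psi^{-1}B$ have diameter at most $2c$. We may assume that they meet, and then both lie in one $U$. Let $\Delta\subset\Cbb$ be the disc of radius $r$ about $0$. Each point of $B$ is joined to the center by a path $\sigma$ in $B$ with $\int_\sigma\omega\in\Delta$. Hence $z(\phi^{-1}B)$ lies in a translate of the ellipse $D\phi^{-1}\Delta$, and likewise for $\psi$. The area-preserving map $D\phi$ takes these two ellipses to translates of $\Delta$ and $g\Delta$, where $g:=D\phi\,D\psi^{-1}$. The smaller singular value of $g$ is at most $\sqrt2/\|g\|$, so $g\Delta$ lies in a strip of width $2\sqrt2\,r/\|g\|$. Such a strip meets a disc of radius $r$ in area at most $4\sqrt2\,r^2/\|g\|$.
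\end{proof}

\section{The spectral gap on the surface}
\label{sec:gap}

In this section we prove the following theorem, in which $\Gamma_\omega$ need not be a lattice.

\begin{thm}
\label{thm:gap}
If $\Lambda$ is a subgroup of $\Aff$ and $D\Lambda$ is non-elementary, then the action of $\Lambda$ on $(X,\mu)$ has a spectral gap.
\end{thm}

We may scale $\omega$ to have area one. Suppose, for a contradiction, that $f_n\in L^2_0(X)$ is almost invariant. A weak limit point of $f_n$ is $\Lambda$-invariant and has mean zero, so $f_n\to0$ weakly by Lemma \ref{lem:ergodic}. Pass to a subsequence along which the probability measures $|f_n|^2\mu$ converge weak-$*$ to a measure $\lambda$ on $X$. For each $\phi\in\Lambda$ we have
\begin{equation}
\label{eqn:L1}
\left\|\,|f_n\circ\phi|^2-|f_n|^2\right\|_1~\leq~2\,\|f_n\circ\phi-f_n\|_2~\longrightarrow~0,
\end{equation}
and so $\lambda$ is $\Lambda$-invariant. We first show that the $f_n$ do not concentrate near a point or a segment.

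\begin{lem}
\label{lem:no-concentration}
Every segment has $\lambda$-measure zero.
\end{lem}

\begin{proof}
Suppose that $\lambda$ has an atom. The atoms of maximal mass form a finite invariant set $Z$. Choose a Borel map $\theta:X\to\Pbb$ so that, for $x\neq p$ close to a point $p\in Z$, the line $\theta(x)$ is the direction of the short segment from $p$ to $x$. Let $\widetilde\lambda$ be a weak-$*$ limit, along a subsequence, of the images of $|f_n|^2\mu$ under $x\mapsto(x,\theta(x))$. It is a measure on $X\times\Pbb$ that projects to $\lambda$.

Given $\phi\in\Lambda$, there is an open set $V\supset Z$ so that $\theta(\phi(x))=D\phi\,\theta(x)$ for $x\in V\setminus Z$. If $b$ is continuous and supported in $\phi(V)\times\Pbb$, then
$$
\int b(\phi(x),D\phi\,\theta(x))\,|f_n|^2\,d\mu~=~\int b(x,\theta(x))\,|f_n\circ\phi^{-1}|^2\,d\mu.
$$
Taking limits and using (\ref{eqn:L1}), we see that $\widetilde\lambda$ and its image under $\phi\times D\phi$ agree on $\phi(V)\times\Pbb$, and in particular on $Z\times\Pbb$. So $E\mapsto\widetilde\lambda(Z\times E)$ is a $D\Lambda$-invariant measure on $\Pbb$ of mass $\lambda(Z)>0$. This contradicts Lemma \ref{lem:projective}, and hence $\lambda$ has no atoms.

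By Lemma \ref{lem:projective} again, a segment $I$ has infinitely many images under $\Lambda$ with distinct directions. Each image has measure $\lambda(I)$, and any two meet in a finite set, which is $\lambda$-null. Since $\lambda$ is finite, $\lambda(I)=0$.
\end{proof}

Next we record the directions in which the $f_n$ oscillate. A {\it decomposition} of $X$ is a finite family $\Pcal$ of disjoint open subsets of $\dot X$ such that each is identified by a primitive of $\omega$ with an open convex polygon in $\Rbb^2$, and such that the complement of their union is a finite union of segments. A triangulation by saddle connections is an example, and affine maps take decompositions to decompositions. Any two decompositions $\Pcal$ and $\Qcal$ have a common refinement. Indeed, the edges of $\Qcal$ meet each $P\in\Pcal$ in finitely many straight pieces, and we may cut $P$ along the lines that contain them.

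For $f\in L^2(X)$ and $P\in\Pcal$, regard $\one_Pf$ as a function on $\Rbb^2$. It is well-defined up to translation, so the modulus of its Fourier transform is well-defined. (We use $\widehat u(\xi)=\int u(x)e^{-2\pi i\xi\cdot x}dx$.) Define a measure $m_\Pcal[f]$ on $\Pbb$ by
$$
\int a\;dm_\Pcal[f]~:=~\sum_{P\in\Pcal}\int_{\Rbb^2}a(\xi^\perp)\,\big|\widehat{\one_Pf}(\xi)\big|^2\,d\xi
\qquad\text{for } a\in C(\Pbb),
$$
where $\xi^\perp$ is the line orthogonal to $\xi$. If $f$ and $f'$ are unit vectors, then Plancherel's theorem shows that $m_\Pcal[f]$ is a probability measure and, with the Cauchy--Schwarz inequality, that
\begin{equation}
\label{eqn:continuity}
\left|\int a\;dm_\Pcal[f]-\int a\;dm_\Pcal[f']\right|~\leq~2\,\|a\|_\infty\,\|f-f'\|_2.
\end{equation}
For $g\in G$ we have $\widehat{u\circ g}\,(g^t\xi)=\widehat u(\xi)$ and $g\,(g^t\xi)^\perp=\xi^\perp$. Therefore, for each $\phi\in\Aff$,
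\begin{equation}
\label{eqn:equivariance}
(D\phi)_*\,m_\Pcal[f\circ\phi]~=~m_{\phi\Pcal}[f].
\end{equation}

\begin{lem}
\label{lem:independent}
For any two decompositions $\Pcal$ and $\Qcal$, the difference $m_\Pcal[f_n]-m_\Qcal[f_n]$ converges weak-$*$ to zero.
\end{lem}

\begin{proof}
We may assume that $\Qcal$ refines $\Pcal$. Fix $a\in C(\Pbb)$ and put $A(\xi):=a(\xi^\perp)$. Write each $\one_Pf_n$ as the sum of the $\one_Qf_n$ with $Q\subset P$, and expand the square. It suffices to show that the cross terms
$$
J_n~:=~\int A\;\widehat{u_n}\;\overline{\widehat{v_n}}\;d\xi,
\qquad u_n:=\one_Qf_n,\quad v_n:=\one_{Q'}f_n,
$$
tend to zero, where $Q\neq Q'$ are polygons of $\Qcal$ inside the same planar polygon $P$.

Let $K\subset Q$ be compact. Then $\limsup_n\|u_n-\one_Kf_n\|_2^2\leq\lambda(\overline Q\setminus\mathrm{int}\,K)$, where the closure is taken in $X$. Since $\lambda(\partial Q)=0$ by Lemma \ref{lem:no-concentration}, we can make this bound as small as we like by enlarging $K$. As $|J_n|\leq\|a\|_\infty\|u_n\|_2\|v_n\|_2$ and $J_n$ is linear in $u_n$, we may replace $u_n$ by $\one_Kf_n$.

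Now the supports of $u_n$ and $v_n$ are separated by a fixed distance $\epsilon>0$. Choose a smooth function $\chi$ supported in $\{|x|<\epsilon\}$ with $\int\widehat\chi=\chi(0)=1$, and put $\chi_\eta(x):=e^{2\pi i\eta\cdot x}\chi(x)$. For each $\eta\in\Rbb^2$ we have
$$
\int\widehat\chi(\xi-\eta)\,\widehat{u_n}(\xi)\,\overline{\widehat{v_n}(\xi)}\,d\xi~=~\langle\chi_\eta*u_n,\,v_n\rangle~=~0.
$$
Integrating this against $A(\eta)\,d\eta$ and subtracting the result from $J_n$ gives
$$
J_n~=~\int A_0\;\widehat{u_n}\;\overline{\widehat{v_n}}\;d\xi,
\qquad\text{where}\qquad
A_0(\xi)~:=~\int\big(A(\xi)-A(\xi-\eta)\big)\,\widehat\chi(\eta)\,d\eta.
$$
For fixed $\eta$, the angle between $\xi$ and $\xi-\eta$ tends to zero as $|\xi|\to\infty$. So, by dominated convergence, the bounded function $A_0$ tends to zero at infinity. On the other hand, the $u_n$ are supported in $K$ and tend weakly to zero, so $\widehat{u_n}\to0$ pointwise and boundedly. In the estimate
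$$
|J_n|~\leq~\|A_0\|_\infty\,\|\widehat{u_n}\|_{L^2(|\xi|\leq R)}~+~\sup_{|\xi|>R}|A_0(\xi)|,
$$
let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix $\Pcal$ and pass to a subsequence along which $m_\Pcal[f_n]$ converges to a probability measure $m$ on $\Pbb$. Let $\phi\in\Lambda$. Then $m_\Pcal[f_n\circ\phi]\to m$ by (\ref{eqn:continuity}), and $m_{\phi\Pcal}[f_n]\to m$ by Lemma \ref{lem:independent}. So (\ref{eqn:equivariance}) gives $(D\phi)_*m=m$, contradicting Lemma \ref{lem:projective}.
\end{proof}

\section{The spectral gap on the bundle $Y_\omega$}
\label{sec:bundle}

From now on $\Gamma_\omega$ is a lattice. The passage from $X$ to $Y_\omega$ is an instance of a general fact about induced representations (see \cite[Ch.~III, \S 1]{Margulis}), and we include the argument.

By setting $F(g):=u(g,\cdot)$, we regard $u\in L^2(Y_\omega)$ as a map $F:G\to L^2(X)$. In these terms
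$$
F(g\,D\phi)=F(g)\circ\phi,
\qquad
\|F\|^2=\int_{G/\Gamma_\omega}\|F(g)\|_2^2\,dg,
\qquad
(\pi_\omega(h)F)(g)=F(h^{-1}g),
$$
where Haar measure is scaled so that $G/\Gamma_\omega$ has volume one.

\begin{prop}
\label{prop:induced}
The action of $G$ on $Y_\omega$ has a spectral gap, and $\beta_\omega>0$.
\end{prop}

\begin{proof}
Suppose that $F_n\in L^2_0(Y_\omega)$ is almost invariant. Consider the functions $p_n(g):=\int_XF_n(g)\,d\mu$ and $q_n(g):=\|F_n(g)\|_2$ on $G/\Gamma_\omega$. Translation by $h$ moves each of them by at most $\|\pi_\omega(h)F_n-F_n\|$ in $L^2(G/\Gamma_\omega)$. So, by (L2), their distances from the constant functions tend to zero. Since $p_n$ has mean zero and $q_n$ is a nonnegative unit vector, $p_n\to0$ and $q_n\to1$ in $L^2(G/\Gamma_\omega)$.

A compact set $K\subset G$ projects to $G/\Gamma_\omega$ with multiplicity at most some $C_K<\infty$, and so
$$
\int_K\int_K\|F_n(h^{-1}g)-F_n(g)\|_2^2\,dg\,dh~\leq~C_K\int_K\|\pi_\omega(h)F_n-F_n\|^2\,dh~\longrightarrow~0.
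$$
After passing to a subsequence, we therefore have
$$
p_n(g)\to0,\qquad q_n(g)\to1,\qquad\|F_n(g')-F_n(g)\|_2\to0
$$
for almost every $(g,g')\in G\times G$. As $\Gamma_\omega$ is countable, we can choose $(g,g')$ so that these limits hold at $(g\gamma,g')$ for all $\gamma\in\Gamma_\omega$. The functions $f_n:=F_n(g)$ then have means tending to $0$ and norms tending to $1$, and
$$
\|f_n\circ\phi-f_n\|_2~=~\|F_n(g\,D\phi)-F_n(g)\|_2~\longrightarrow~0
$$
for each $\phi\in\Aff$. Subtracting the means and normalizing, we contradict Theorem \ref{thm:gap}.

The second assertion is a standard reformulation of the first. The matrix coefficient of the spherical unit vector of $\pi_s$ is
$$
g~\longmapsto~\frac1{2\pi}\int_0^{2\pi}|g^{-1}\cdot e^{i\theta}|^{s-1}\,d\theta,
$$
and it tends to $1$ uniformly on compact sets as $s\to1$. If $s<1$ and $\pi_s$ occurs in $\pi_\omega$, then this function is a locally uniform limit of coefficients $\langle\pi_\omega(g)F,F\rangle$ of unit vectors $F\in L^2_0(Y_\omega)$ \cite[Appendix F.1]{BHV}. Thus $\beta_\omega=0$ would give an almost invariant sequence in $L^2_0(Y_\omega)$.
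\end{proof}

\section{Shrinking targets and the optimal exponent}
\label{sec:shrinking}

Fix $y\in X$ and let $B_r$ be the open ball of radius $r$ about $y$. For small $r$ it is a ball about the apex of a flat cone, so $\mu(B_r)\asymp r^2$ for $r$ in any bounded range. Let $c$ be the constant of Lemma \ref{lem:ellipses}, and define
$$
E(T)~:=~\bigcup_{\|D\phi\|\leq T}\phi^{-1}B_{c/T}.
$$

\begin{prop}
\label{prop:union}
For $T\geq2$ we have $\mu(E(T))\gg1/\log T$.
\end{prop}

\begin{proof}
Put $r:=c/T$, and let $N(x)$ be the number of $\phi\in\Aff$ with $\|D\phi\|\leq T$ and $\phi(x)\in B_r$. By (L1),
$$
\int N\,d\mu~\geq~|\Gamma_\omega(T)|\;\mu(B_r)~\gg~1.
$$
Since $\ker D$ is finite, Lemmas \ref{lem:ellipses} and \ref{lem:sum} give
$$
\int N^2\,d\mu
~=~\sum_{\|D\phi\|,\|D\psi\|\leq T}\mu\left(\phi^{-1}B_r\cap\psi^{-1}B_r\right)
~\ll~r^2\sum_{\gamma,\delta\in\Gamma_\omega(T)}\|\gamma\delta^{-1}\|^{-1}
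~\ll~\log T.
$$
The function $N$ vanishes off $E(T)$, so $\left(\int N\,d\mu\right)^2\leq\mu(E(T))\int N^2\,d\mu$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
The sets $H_{x,y,\alpha}$ decrease as $\alpha$ increases, so it suffices to treat one $\alpha>0$ at a time.

Suppose that $\alpha>1$. The set of $x$ for which a given $\phi$ lies in $H_{x,y,\alpha}$ has measure $\ll\|D\phi\|^{-2\alpha}$. By (V) and (L1),
$$
\sum_{\phi\in\Aff}\|D\phi\|^{-2\alpha}~\ll~\sum_{n\geq1}2^{2n}\,2^{-2\alpha n}~<~\infty.
$$
By the Borel--Cantelli lemma, $H_{x,y,\alpha}$ is finite for almost every $x$. (This half of the argument is the same as in \cite{JS}.)

Suppose that $\alpha<1$. By Theorem \ref{thm:gap} and Proposition \ref{prop:union}, Lemma \ref{lem:BC} applies to $\Aff$ and the sets $E_n:=E(2^n)$. Let $S$ be the finite set that it provides, and put $L:=\max_{\psi\in S}\|D\psi\|$. For almost every $x$ and all large $n$, an affine map whose derivative has norm at most $L^{\lceil\log n\rceil}$ takes $x$ into $E(2^n)$. Composing it with one of the maps in the definition of $E(2^n)$, we obtain $\phi_n\in\Aff$ with
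$$
d_\omega(\phi_n(x),y)~<~c\,2^{-n}
\qquad\text{and}\qquad
\|D\phi_n\|~\leq~L\,n^{\log L}\,2^n.
$$
Because $\alpha<1$, we have $\phi_n\in H_{x,y,\alpha}$ for all large $n$. We may assume that $x$ is not in the countable orbit of $y$. The distances $d_\omega(\phi_n(x),y)$ are then positive and tend to zero, so infinitely many of the $\phi_n$ are distinct.

Finally, the set of pairs $(x,y)$ for which $H_{x,y,\alpha}$ is infinite is Borel, and so Fubini's theorem gives $\alpha_\omega=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha-beta}]
Theorem \ref{thm:exponent} gives $\alpha_\omega=1\geq\beta_\omega$, and Proposition \ref{prop:induced} gives $\beta_\omega>0$.
\end{proof}

\begin{thebibliography}{AKLS}

\bibitem[AKLS]{AKLS}
G. Arzhantseva, D. Kielak, T. de Laat, and D. Sawicki,
\emph{Spectral gap and origami expanders}, arXiv:2112.11864.

\bibitem[AG]{AG}
A. Avila and S. Gou\"ezel,
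\emph{Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow},
Ann. of Math. (2) \textbf{178} (2013), 385--442.

\bibitem[BC]{BC}
B. Bekka and Y. Cornulier,
\emph{A spectral gap property for subgroups of finite covolume in Lie groups},
Colloq. Math. \textbf{118} (2010), 175--182.

\bibitem[BHV]{BHV}
B. Bekka, P. de la Harpe, and A. Valette,
\emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[C]{Cordoba}
A. C\'ordoba,
\emph{The Kakeya maximal function and the spherical summation multipliers},
Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem[DD]{DD}
J. DeWitt and D. Dolgopyat,
\emph{Conservative coexpanding on average diffeomorphisms}, arXiv:2503.06855.

\bibitem[EM]{EM}
A. Eskin and M. Mirzakhani,
\emph{Invariant and stationary measures for the $SL(2,\Rbb)$ action on moduli space},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

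\bibitem[F]{Fink}
V. Finkelshtein,
\emph{Diophantine properties of groups of toral automorphisms}, preprint, 2016.

\bibitem[G]{Gerard}
P. G\'erard,
\emph{Microlocal defect measures},
Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem[GGN]{GGN}
A. Ghosh, A. Gorodnik, and A. Nevo,
\emph{Best possible rates of distribution of dense lattice orbits in homogeneous spaces},
J. Reine Angew. Math. \textbf{745} (2018), 155--188.

\bibitem[GK]{GK}
K. Golubev and A. Kamber,
\emph{On Sarnak's density conjecture and its applications}, arXiv:2004.00373.

\bibitem[I]{Iwaniec}
H. Iwaniec,
\emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[JK]{JK}
S. Jana and A. Kamber,
\emph{Optimal Diophantine exponents for $\mathrm{SL}(n)$}, arXiv:2211.05106.

\bibitem[JS]{JS}
C. Judge and J. Southerland,
\emph{Affine mappings of translation surfaces: shrinking targets and Diophantine approximation}, arXiv:2601.02541.

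\bibitem[M]{Margulis}
G. A. Margulis,
\emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[MWS]{MWS}
C. Matheus and G. Weitze-Schmith\"usen,
\emph{Explicit Teichm\"uller curves with complementary series},
Bull. Soc. Math. France \textbf{141} (2013), 557--602.

\bibitem[S]{Sou}
J. Southerland,
\emph{Shrinking targets on square-tiled surfaces},
New York J. Math. \textbf{30} (2024), 656--681.

\bibitem[T]{Tartar}
L. Tartar,
\emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

\bibitem[V]{Veech}
W. A. Veech,
\emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards},
Invent. Math. \textbf{97} (1989), 553--583.

\end{thebibliography}

\end{document}
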